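\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Invariance of tautness]{Invariance of the tautness of Riemannian foliations under deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

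\begin{abstract}
We prove that geometric tautness is invariant under arbitrary smooth deformations of Riemannian foliations on a closed manifold, which answers a question of Nozawa. No condition is imposed on the structure Lie algebra, the fundamental group or the codimension. We also prove that every nonzero \'{A}lvarez class has a nonzero period which is the logarithm of an algebraic number.
\end{abstract}
\maketitle

\section{Introduction}

A Riemannian foliation $\F$ on a closed connected manifold $M$ is called geometrically taut, or simply taut, when its leaves are minimal for some bundle-like metric. This metric condition is detected by cohomology. Masa~\cite{Mas} proved that a transversely oriented $\F$ is taut exactly when its basic cohomology is nonzero in the top degree. \'{A}lvarez L\'{o}pez~\cite{Alv} proved that the only obstruction to tautness is a class $\xi(\F)$ in $H^1(M;\R)$, now called the \'{A}lvarez class.

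Nozawa~\cite{Noz1} showed that the periods of $\xi(\F)$ are logarithms of algebraic numbers if the structure Lie algebra is nilpotent, and extended this to polycyclic holonomy groups in~\cite{Noz2}. In~\cite{Noz3} he proved that $\xi(\F)$ is continuous in smooth families. He concluded that tautness is invariant under deformation if $\pi_1(M)$ is polycyclic or the foliations have polynomial growth, and asked whether it is always invariant~\cite[Question~5]{Noz3}. His argument proves that the \'{A}lvarez class is constant, and this is false in general by examples of Meigniez~\cite{Mei}.

Our main result answers the question. As in~\cite{Noz3}, a smooth family of Riemannian foliations is a smooth family of foliations together with a smooth family of transverse metrics.

\begin{thm}\label{main}
Let $\{\F^t\}$ be a smooth family of Riemannian foliations on a closed manifold $M$, parametrized by a connected manifold. If one member of the family is taut, then all members are taut.
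\end{thm}

The proof also gives a form of Nozawa's algebraicity theorem which holds for all Riemannian foliations:

\begin{thm}\label{period}
Let $\F$ be a Riemannian foliation on a closed manifold $M$ which is not taut. Then there is $\gamma$ in $\pi_1(M)$ such that $e^{\int_\gamma \xi(\F)}$ is an algebraic number different from $1$.
\end{thm}

\noindent
The idea is to write $\xi(\F)$ in terms of the determinants of some affine representations of a fundamental group, and to show that no algebraic deformation of these representations moves the determinants in the direction of $\xi(\F)$. Section~2 proves a vanishing theorem for the twisted cohomology of a manifold with a Lie foliation, and Section~3 derives the restriction on deformations from it. Most of the work in these two sections is caused by noncompact Levi factors acting on the radical of the structure Lie algebra. Section~4 constructs the representations and proves Theorem~\ref{period}. Section~5 deals with the jumps of the leaf closures in a family and proves Theorem~\ref{main}.

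Theorem~\ref{main} has two immediate consequences. Basic Betti numbers can change in a family; see~\cite{Noz3}, and~\cite{CaTo} for a condition under which they do not. In the top degree, Masa's theorem gives the following:

\begin{cor}
In a smooth family of transversely oriented Riemannian foliations of codimension $q$ on a closed manifold $M$, the dimension of $H^q_B(M/\F^t)$ is locally constant in $t$.
\end{cor}

Let $\GA$ be the group of orientation preserving affine maps of $\R$. On a closed manifold, $\R^2$-Lie foliations are taut and $\GA$-Lie foliations are not~\cite[Proposition~6]{Noz3}. The next statement was proved in~\cite{Noz3} for manifolds of dimension at most $4$ and left open in higher dimensions.

\begin{cor}
No $\GA$-Lie foliation on a closed manifold is joined to an $\R^2$-Lie foliation by a smooth family of Riemannian foliations.
\end{cor}

The reduction to mapping tori in Section~4 comes from~\cite{Noz1,Noz2}. Section~2 uses the idea of Witten's deformation~\cite{Wit} and a compactness argument of Cartan--Serre type, which parallels the finiteness theorem of Bunke and Olbrich~\cite{BuOl} for lattices. The use of an extremal weight and its parabolic subgroup in Section~3 is modeled on an argument of \v{S}penko and Van den Bergh~\cite{SpVdB} in invariant theory. Lemma~\ref{collapse} is a foliated version of Fukaya's fibration theorem~\cite{Fuk}.

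\section{Computation of twisted cohomology in terms of transverse flows}

Let $X$ be a closed connected manifold and put $\pi=\pi_1(X)$. We fix a Euclidean norm on $H^1(X;\R)=\Hom(\pi,\R)$. A finite dimensional representation $W$ of $\pi$ is \emph{acyclic} if $H^*(X;W)=0$. Its \emph{slope} is
\[
w(W)=\frac{1}{\dim W}\log|{\det}_W| \in H^1(X;\R).
\]

Suppose that $X$ has a $G$-Lie foliation, where $G$ is a connected Lie group with Lie algebra $\g$. This means that we have a homomorphism $h\colon\pi\to G$ and an $h$-equivariant submersion $\dev\colon\tilde X\to G$. The leaves need not be dense. For $y$ in $\g$, we choose a vector field $\hat y$ on $X$, linearly in $y$, whose lift projects to the left invariant field $y$.

Consider homomorphisms $\alpha_l\colon G\to\Aff(V_l)$, $1\le l\le r$, where $V_l$ is a real vector space of dimension $d_l$. We call $\rho=(\alpha_l\circ h)_l$ \emph{admissible} if the following conditions hold:
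\begin{description}
\item[(a)] $\alpha_l(G)$ contains all translations of $V_l$.
\item[(b)] The image of $\g$ in $\bigoplus_l\mathfrak{gl}(V_l)$ is the direct sum of a semisimple ideal $\mathfrak s$ and its center $\mathfrak z$.
\item[(c)] For some Euclidean metric on $V_l$, every element of $\mathfrak z$ acts on $V_l$ as a real scalar plus a skew map, and the scalar is not always zero.
\end{description}
We regard $V_l$ as a representation of $\pi$ by the linear part. Its slope is nonzero, because by (c) it is represented by a closed form without zeros. The group $\Aff(V)$ acts on
\[
S_q(V)=\Sym(V)/\Sym^{\ge q}(V),
\]
the translation by $v$ acting as multiplication by $e^v$. Coefficients are complexified when necessary.

\begin{prop}\label{vanishing}
Let $\rho$ be admissible.
\begin{enumerate}
\item There is a constant $C_0$ with the following property. Let $\sigma$ be a rational representation of $\prod_l\GL(V_l\otimes\C)$ on which the scalars of the $l$-th factor act with degree $k_l$. If $\|\sum_l k_lw(V_l)\|>C_0$, then $\sigma$ is acyclic.
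\item Let $V$ be one of the $V_l$, and let $W$ be a representation of $\pi$ such that $W\otimes(\Sym^kV\otimes\det V)^*$ is acyclic for all $k\ge0$. Then $W\otimes S_q(V)$ is acyclic for all large $q$.
\end{enumerate}
\end{prop}

\subsection{Transverse flows}

Let $Z$ be a complex manifold on which $G$ acts by biholomorphisms. The fibers of the map $(x,u)\mapsto\dev(x)u$ from $\tilde X\times Z$ to $Z$ descend to a transversely holomorphic foliation $\mathcal H$ of $X\times Z$. Let $\mathcal O$ be the sheaf of functions which are locally constant on the leaves of $\mathcal H$ and holomorphic along $Z$. By a \emph{bundle} over an open set $U\subset Z$, we mean a locally free $\mathcal O$-module of finite rank on $X\times U$. Representations of $\pi$ give bundles, and so do $G$-equivariant holomorphic vector bundles on $Z$.

A bundle has a fine resolution by smooth forms, and another by currents. The differential $\bd$ is locally the operator $d+\bar\partial$ on $\R^{\dim X}\times\C^{\dim Z}$, so the complex is elliptic. For a compact set $K\subset Z$ and a sheaf $E$, we write $H^*(K;E)$ for the cohomology of the restriction of $E$ to $X\times K$. It is the direct limit of $H^*(X\times U;E)$ over the neighborhoods $U$ of $K$. For $K'\subset K$ compact, we put $H^*(K,K';E)=H^*_c(X\times(K-K');E)$.

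A smooth map $y\colon Z\to\g$ defines the vector field
\[
v(x,u)=\big(-\widehat{y(u)}(x),\; y(u)\cdot u\big),
\]
which is tangent to $\mathcal H$. We call its flow $\varphi_t$ the \emph{flow of $y$}. It acts on every bundle by parallel transport along the leaves. An equivariant bundle is identified by $\dev$ with a smooth pullback from $Z$, and for constant $y$ this action is then that of $\exp(ty)$. For a closed form $\omega$, Cartan's formula gives
\begin{equation}\label{cartan}
\omega-\varphi_T^*\omega=-\bd\int_0^T\iota_v\varphi_t^*\omega\,dt.
\end{equation}
When $Z$ is a point, this holds for any vector field $v$ on $X$.

We say that $E$ is \emph{contracted at rate $c$} if $|\varphi_t^*e|\le \mathrm{const}\cdot e^{-ct}\,|e|\circ\varphi_t$ for $t\ge 0$ and all smooth sections $e$. Rates add under tensor products. Along the orbits in a compact set, every bundle has some rate, which may be negative.

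\begin{lem}\label{contract}
Let $U$ be a relatively compact open set which is forward invariant under the flow. There is a constant $C$, depending only on the exponential growth rate of the derivatives of $\varphi_t$ on $X\times U$ and of their inverses, such that every closed $L^2$ form on $X\times U$ with values in a bundle contracted at rate $c>C$ is exact.
\end{lem}

\begin{proof}
The $L^2$ norm of $\varphi_t^*\omega$ is $O(e^{(C-c)t})$. Let $T\to\infty$ in~\eqref{cartan}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanishing} (1)]
Let $c_l(y)$ be the trace of $y\in\g$ on $V_l$ divided by $d_l$. If the image of $y$ lies in $\mathfrak z$, the transport in $\sigma$ along $\hat y$ is $\exp(\pm t\sum k_lc_l(y))$ times an element of a compact group. The class $w(V_l)$ is represented by $\dev^*c_l$, and $c_l$ factors through the projection to $\mathfrak z$. Hence we can choose $y$ in a fixed bounded set so that $\sigma$ is contracted at a rate which is at least a fixed positive multiple of $\|\sum k_lw(V_l)\|$. Apply Lemma~\ref{contract} with $Z$ a point.
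\end{proof}

\subsection{The flag manifold}

For the proof of (2), we replace $G$ by its image in $\Aff(V)$, and $\mathfrak s$ and $\mathfrak z$ by their images in $\mathfrak{gl}(V)$. Then $\g=(\mathfrak s\oplus\mathfrak z)\ltimes V$. The group $G$ acts on $V^*_\C$ through its linear part. Let $\mathcal E$ be the trivial line bundle on $V_\C^*$, made equivariant by letting the map $x\mapsto Ax+v$ send a function $\psi(p)$ to $e^{\langle p,v\rangle}\psi(p\circ A)$. The jets of order less than $q$ of its sections at $0$ form the representation $S_q(V)$.

Choose a generic element $a$ of a maximal split abelian subalgebra $\mathfrak a$ of $\mathfrak s$. Let $V^*_1,\dots,V^*_k$ be its eigenspaces in $V^*$, with eigenvalues $\lambda_1>\dots>\lambda_k$. The centralizer of $a$ in $\mathfrak s$ is the sum of $\mathfrak a$ and a compactly embedded subalgebra. By (c), each $V_j^*$ therefore has a positive definite quadratic form $q_j$ which this centralizer and $\mathfrak z$ preserve up to scalars. We give $V_\C^*$ the Hermitian norm defined by $\sum q_j$. We fix $z$ in $\mathfrak z$ which acts on $V^*$ as $-1$ plus a skew map.

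Let $f_0$ be the flag formed by the spaces $(V_1^*\oplus\dots\oplus V_j^*)\otimes\C$, and let $\mathbb F$ be its orbit under the connected group with Lie algebra $\mathfrak s\otimes\C$. This is a complex flag manifold. The group $G$ acts on it, and $\mathfrak z$ and $V$ act trivially. The field $a$ is a linear contraction in a chart $U_0$ centered at $f_0$. By a \emph{ball} we mean a ball $U\Subset U_0$ centered at $f_0$ for a norm adapted to $a$, so that $\exp(ta)\overline U\subset U$ for $t>0$.

Let $F_j\subset\mathbb F\times V_\C^*$ be the total space of the $j$-th tautological bundle, and let $\Sigma_j$ be the unit sphere of its fiber over $f_0$. In the blow-up of $F_j$ along the zero section, let $D_j$ be the preimage of the closed unit ball of this fiber, and let $\mathcal I$ be the ideal of the exceptional divisor $\mathbb P(F_j)$. Let $P_j$ be the fiber of $\mathbb P(F_j)$ over $f_0$. Pullbacks of bundles are denoted by the same letter.

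\begin{lem}\label{tails}
Let $E$ be a bundle over $F_j|_{U_0}$. For all large $q$, we have
\[
H^*(D_j;E\otimes\mathcal I^q)=0,\qquad H^*(D_j,\Sigma_j;E\otimes\mathcal I^{-q})=0.
\]
The same holds with $V_\C^*$ in place of $F_j$.
\end{lem}

\begin{proof}
The flow of $z$ contracts $\mathcal I$ at rate $1$, and $D_j$ has a basis of forward invariant neighborhoods. So the first equality follows from Lemma~\ref{contract}. A relative class is represented, over a small ball, by a closed form supported in $\{|p|\le1-\varepsilon\}$. The flow of $-z$ contracts $\mathcal I^{-1}$ at rate $1$, and pullback by it preserves this condition on the support. For large $q$, the integral in~\eqref{cartan} thus converges to a primitive which satisfies the same condition.
\end{proof}

Fix $j$. The stabilizer of $f_0$ preserves the line $\C q_j$, which therefore extends to an equivariant line subbundle of $\Sym^2(F_j/F_{j-1})^*$ on $\mathbb F$. Let $L$ be its dual. Evaluation of quadratic forms gives an invariant holomorphic section $Q$ of $L$ on $F_j$. We choose a smooth frame of $L$ on $U_0$ in which $Q=q_j$ over $f_0$. In this frame the differential of $L$ is $\bd+\beta$, where $\bd\beta=0$. For $s$ in $\C$, let $L^s$ be the bundle over $U_0$ with differential $\bd+s\beta$. Then $(-Q)^s$ trivializes $L^s$ on the open subset $\{\re Q<0\}$ of $F_j|_{U_0}$.

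\begin{lem}\label{generic}
Let $E$ be a bundle over $\mathbb P(F_j)|_{U_0}$. Then $H^*(P_j;E\otimes L^s)=0$ for all but countably many $s$.
\end{lem}

\begin{proof}
Let $U$ be a ball and put $\Omega=X\times\mathbb P(F_j)|_U$. It suffices to show that, for $s$ outside a discrete set, every $L^2$ form on $\Omega$ which is closed for $\bd_s=\bd+s\beta$ is exact.

Let $\phi$ be the time $1$ flow of $a$ composed with the time $T$ flow of $z$. Its image lies in an open set $\Omega'\Subset\Omega$ which is independent of $T$. By ellipticity, there is a pseudodifferential operator $R$ of order $-1$, supported close to the diagonal, such that $1-\bd R-R\bd$ has order $-1$. Then $K_s=1-\bd_sR-R\bd_s$ is a compact operator from $L^2(\Omega)$ to $L^2(\Omega')$ which commutes with $\bd_s$. Hence $T_s=\phi^*K_s$ is a holomorphic family of compact operators on $L^2(\Omega)$. It preserves closed forms, and $(1-T_s)\omega$ is exact for closed $\omega$ by~\eqref{cartan}.

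The element $z$ acts on the fibers of $L$ by a nonzero real constant $c$. Thus, for real $s$ of a suitable sign,
\[
\|T_s\|\le C(T)\,(1+|s|)\,e^{(C-|c|T)|s|},
\]
where $C$ is independent of $T$. We take $T>C/|c|$. Then $1-T_s$ is invertible for some $s$, and so for $s$ outside a discrete set by the analytic Fredholm theorem. By the Fredholm alternative, it is then also invertible on the closed subspace of closed forms. So these forms are exact.
\end{proof}

\begin{lem}\label{witten}
Let $E$ be a bundle over $U_0$, and let $u=(f_0,p)$ be a point of $F_j$ with $\re p\neq0$. Then $H^*(\{u\};E\otimes\mathcal E)=0$.
\end{lem}

\begin{proof}
The flow of a unit vector $v\in V$ is the product of a flow on $X$ and the identity of $F_j$. The growth of its derivatives and its rate on $E$ are bounded independently of $p$. For suitable $v$, it contracts $\mathcal E$ near $u$ at rate $|\re p|/2$. So Lemma~\ref{contract} applies if $|\re p|$ is large. The flow of $z$ identifies the cohomology at $u$ with the cohomology at $\exp(tz)u$, and $|\re(\exp(tz)p)|=e^{-t}|\re p|$. This gives the general case.
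\end{proof}

\begin{lem}\label{sphere}
For every bundle $E$ over $U_0$ and every $j$, the bundle $E\otimes\mathcal E$ on $F_j$ satisfies $H^*(\Sigma_j;E\otimes\mathcal E)=0$.
\end{lem}

\begin{proof}
We use induction on $j$, starting from $\Sigma_0=\emptyset$. We first show that
\begin{equation}\label{germ}
H^*(\Sigma_{j-1};E\otimes\mathcal E)=0\quad\text{for the bundle $E\otimes\mathcal E$ on $F_j$.}
\end{equation}
Consider the flow of $a+\psi z$ on $\{p\ne0\}$, where the function $\psi$ is chosen so that $\frac{d}{dt}\log|p|=1-|p|$. Let $\theta$ be the distance from $p$ to the fiber of $F_{j-1}$, divided by $|p|$. Since $\lambda_j<\lambda_{j-1}$, we have $\frac{d}{dt}\log\theta\le-c<0$ near $\Sigma_{j-1}$. Thus $\Sigma_{j-1}$ has a basis of forward invariant neighborhoods in $F_j$. On the blow-up of $F_j$ along $F_{j-1}$, the ideal of the exceptional divisor is contracted at rate $c$. The derived direct image of its $q$-th power is $\mathcal J^q$, where $\mathcal J$ is the ideal of $F_{j-1}$. So Lemma~\ref{contract} gives $H^*(\Sigma_{j-1};E\otimes\mathcal E\otimes\mathcal J^q)=0$ for large $q$. The quotients $\mathcal J^i/\mathcal J^{i+1}$ are the bundles $\Sym^i(F_j/F_{j-1})^*$ on $F_{j-1}$. Hence~\eqref{germ} follows from the induction hypothesis.

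Let $\Sigma'$ be the set of points of $\Sigma_j-\Sigma_{j-1}$ with $\re p=0$. We apply~\eqref{germ} and Lemma~\ref{witten} to $E\otimes L^s$, and use proper base change for the projection $X\times\Sigma_j\to\Sigma_j$. This gives
\[
H^*(\Sigma_j;E\otimes L^s\otimes\mathcal E)\cong H_c^*(X\times\Sigma';E\otimes L^s\otimes\mathcal E).
\]
We have $Q<0$ on $\Sigma'$, so $L^s$ is trivial near $X\times\Sigma'$. Therefore these groups do not depend on $s$.

The quotients $\mathcal I^i/\mathcal I^{i+1}$ are the line bundles $\mathcal O(i)$ on $\mathbb P(F_j)$, where $\mathcal E$ is trivial. By Lemma~\ref{generic}, we can choose $s$ so that $H^*(P_j;E\otimes L^s\otimes\mathcal O(i))=0$ for all $i$ in $\Z$. For this $s$, Lemma~\ref{tails} shows that $E\otimes L^s\otimes\mathcal E$ has no cohomology on $D_j$ and none on $(D_j,\Sigma_j)$. So it has none on $\Sigma_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanishing} (2)]
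We have $F_k=\mathbb F\times V_\C^*$. Apply Lemma~\ref{sphere} to the bundles $W\otimes\Omega^i_{\mathbb F}$ of holomorphic forms. By the holomorphic Poincar\'{e} lemma along $\mathbb F$, the bundle $W\otimes\mathcal E$ on $V_\C^*$ has no cohomology on the unit sphere $\Sigma$.

Let $D$ be the closed unit ball of $V_\C^*$ blown up at $0$. For $i<0$, each cohomology group of $\mathcal O(i)$ on the projective space of $V_\C^*$ is zero or of the form $(\Sym^{i'}V\otimes\det V)^*$. So the hypothesis on $W$ and Lemma~\ref{tails} give $H^*(D,\Sigma;W\otimes\mathcal E)=0$, and hence $H^*(D;W\otimes\mathcal E)=0$. By Lemma~\ref{tails} again, for large $q$ we obtain
\[
H^*(X;W\otimes S_q(V))=H^*(D;W\otimes\mathcal E\otimes\mathcal O/\mathcal I^q)=0. \qedhere
\]
\end{proof}

\section{Application of Borel--Weil--Bott theory}

Let $\mathcal R=\Hom(\pi,\prod_l\Aff(\C^{d_l}))$. This is an affine algebraic set defined over $\mathbb Q$. For $t$ in $\mathcal R$, let $w_l(t)$ be the slope of the linear part of the $l$-th component of $t$. For an irreducible closed subvariety $Y$ of $\mathcal R$, we put
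\[
T(Y)=\operatorname{span}_\R\{w_l(t)-w_l(t')\mid t,t'\in Y,\ 1\le l\le r\}\subset H^1(X;\R).
\]

\begin{prop}\label{rigid}
If $Y$ contains an admissible point $\rho$, then no class in $T(Y)$ is represented by a closed $1$-form without zeros.
\end{prop}

The other points of $Y$ are not assumed to come from foliations. For the rest of this section, we suppose that a class $a_0\in T(Y)$ is represented by a closed form without zeros. We will produce cohomology of $X$ in a degree greater than $\dim X$.

\subsection{The weights which carry cohomology}

Let $b$ be the dimension of the affine hull of $\{(w_l(t))_l\mid t\in Y\}$. Fix an integer $m$ such that $m>b\,(d_l\dim X)^{d_l}$ for all $l$. Put
\[
\bH=\prod_{l=1}^r\prod_{i=1}^m\GL(\bV_{l,i}),\qquad \bV_{l,i}=\C^{d_l},
\]
and let $\sigma_\mu$ be the irreducible representation of $\bH$ with highest weight $\mu$. A point $(t_1,\dots,t_m)$ of $Y^m$ is a homomorphism $\pi\to\prod_{l,i}\Aff(\bV_{l,i})$. We choose it so that the following conditions hold:
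\begin{description}
\item[(i)] Any $b+1$ of the $m$ points $(w_l(t_i))_l$ are affinely independent.
\item[(ii)] Every representation $\sigma_\mu\otimes S_q(\bV_{l,i})$, $q\ge1$, which is acyclic at $(\rho,\dots,\rho)$ is acyclic at $(t_1,\dots,t_m)$.
\end{description}
Condition (i) holds outside a proper real analytic subset of the smooth locus of $Y^m$, which is connected. Acyclicity is a Zariski open condition, so (ii) holds outside countably many proper subvarieties. Hence the choice is possible by Baire's theorem. From now on, $\pi$ acts through $(t_1,\dots,t_m)$.

For a weight $\mu=(\mu_{l,i})$ of $\bH$, let $\deg\mu_{l,i}$ be the sum of the coordinates of $\mu_{l,i}$. Let $\mu^0$ be obtained from $\mu$ by subtracting from each $\mu_{l,i}$ the mean of its coordinates. We put
\[
A(\mu)=\sum_{l,i}(\deg\mu_{l,i})\,w_l(\rho),\qquad a(\mu)=\sum_{l,i}(\deg\mu_{l,i})\,w_l(t_i).
\]
Write $a(\mu)=u(\mu)a_0+a^\perp(\mu)$ with $a^\perp(\mu)$ orthogonal to $a_0$, and put $N(\mu)=\|a^\perp(\mu)\|^2+\|\mu^0\|^2$. Let $\mathcal S$ be the set of dominant weights $\mu$ such that $\sigma_\mu$ is not acyclic. It contains $0$.

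\begin{lem}\label{support}
\begin{enumerate}
\item If $\mu\in\mathcal S$, then $\|A(\mu)\|\le C_0$.
\item If $\mu$ is dominant and $\|A(\mu)-kw_l(\rho)\|>C_0$ for all integers $k\ge1$, then $\sigma_\mu\otimes S_q(\bV_{l,i})$ is acyclic for all large $q$.
\item There is $C_1$ such that $|u(\mu)|\le C_1(1+\sqrt{N(\mu)})$ for all $\mu\in\mathcal S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) and (2) follow from Proposition~\ref{vanishing} and (ii). For (3), choose closed representatives of the classes in $H^1(X;\R)$ linearly, so that the representative of $a_0$ has no zeros. Take a vector field $v$ on which this form equals $1$. Give the flat bundle $\bV_{l,i}$ a Hermitian metric, rescaled so that the normalized trace of the Hermitian part of the connection is the chosen representative of $w_l(t_i)$, up to a common sign. On $\sigma_\mu$, the Hermitian part of the connection evaluated on $v$ is then $\pm u(\mu)$ plus an operator of norm at most $\mathrm{const}\cdot\sqrt{N(\mu)}$. Apply Lemma~\ref{contract} to $v$ or $-v$.
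\end{proof}

\begin{lem}\label{extremal}
There are a sequence $\mu_n$ in $\mathcal S$ and a real linear function $\lambda$ on the weights of $\bH$ with the following properties:
\begin{enumerate}
\item If $\lambda(\nu)<0$, then $\mu_n+\nu\notin\mathcal S$ for all large $n$.
\item For each simple root $\alpha$, either $\langle\mu_n,\alpha\rangle\to\infty$ and $\lambda(\alpha)\ge0$, or $\langle\mu_n,\alpha\rangle$ is constant and $\lambda(\alpha)=0$.
\item There are an index $l$ and a set $I\subset\{1,\dots,m\}$ with $|I|>\dim X$ such that, for each $i\in I$, some value of $\lambda$ on the weights of $\bV_{l,i}$ is not taken on the weights of any other $\bV_{l,i'}$ with $i'\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{support} (3), the function $\phi_n=u+N/n$ is bounded below on $\mathcal S$. Choose $\mu_n\in\mathcal S$ with $\phi_n(\mu_n)\le\inf_{\mathcal S}\phi_n+1/n$. Since $\phi_n(\mu_n)\le1$, the same estimate gives $\sqrt{N(\mu_n)}=O(n)$. The differential of $\phi_n$ at $\mu_n$ has the form
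\[
\nu\longmapsto\langle a(\nu),\eta_n\rangle+\tfrac2n\langle\mu_n^0,\nu\rangle,
\]
where $\eta_n\in H_1(X;\R)$ is bounded and $\langle a_0,\eta_n\rangle=1$. We pass to a subsequence along which $\eta_n\to\eta$, the vectors $\mu_n^0/n$ converge, and each $\langle\mu_n,\alpha\rangle$ is constant or tends to infinity. Let $\lambda$ be the limit of the differentials. Then (2) holds. Since $\phi_n(\mu_n+\nu)-\phi_n(\mu_n)\to\lambda(\nu)$, so does (1).

We have $a_0\in T(Y)$ and $\langle a_0,\eta\rangle=1$. So for some $l$ the function $\langle w_l(t),\eta\rangle$ is not constant on $Y$. By (i), it takes at least $m/b$ distinct values at the points $t_i$. These are the means of $\lambda$ over the weights of the $\bV_{l,i}$. By the choice of $m$, the function $\lambda$ takes more than $d_l\dim X$ values on the weights of $\bigoplus_i\bV_{l,i}$. A minimal set $I$ of indices for which all these values occur satisfies (3).
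\end{proof}

\subsection{A cohomology functor for a parabolic subgroup}

We fix $l$ and $I$ as in Lemma~\ref{extremal}, and write $\bV_i=\bV_{l,i}$ and $\bV=\bigoplus_{i\in I}\bV_i$. Let $\bP$ be the parabolic subgroup of $\bH$ which contains the positive root groups and whose Levi factor has the simple roots $\alpha$ with $\langle\mu_n,\alpha\rangle$ constant. Then $\lambda\ge0$ on the roots of $\bP$. Let $\tau_n$ be the irreducible representation of $\bP$ with highest weight $\mu_n$, and let $\bP_I$ be the product of the factors of $\bP$ which act on $\bV$.

By a \emph{module} we mean a finitely generated $\Sym(\bV)$-module with a compatible rational action of $\bP_I$. A module is graded by the sum $\deg\nu$ of the coordinates of its weights $\nu$. The letters $\tau$ and $\tau'$ will denote finite dimensional representations of $\bP_I$.

A finite dimensional module $E$ is a representation of $\bP\ltimes\bV$. Hence
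\[
\Delta_n(E)=H^0\big(\bH/\bP;(E\otimes\tau_n)^*\big)^*
\]
is a representation of $\bH\ltimes\bV$, and so of $\pi$. The composition factors of $E\otimes\tau_n$ have highest weights of the form $\mu_n+\nu$, where $\nu$ is a weight of $E$. For large $n$, these highest weights are dominant for $\bH$. By the Borel--Weil--Bott theorem~\cite{Bot}, the higher cohomology on $\bH/\bP$ then vanishes. Thus $\Delta_n$ preserves any given short exact sequence for large $n$, and the composition factors of $\Delta_n(E)$ are the corresponding $\sigma_{\mu_n+\nu}$. We also have $\Delta_n(E\otimes E')=\Delta_n(E)\otimes E'$ if $E'$ is a representation of $\bH\ltimes\bV$.

Put $\kappa=2C_0/\|w_l(\rho)\|$. Since $A(\mu_n+\nu)=A(\mu_n)+(\deg\nu)w_l(\rho)$, Lemma~\ref{support} (1) gives
\begin{equation}\label{window}
\mu_n+\nu\notin\mathcal S\quad\text{for all $n$, if $|\deg\nu|>\kappa$.}
\end{equation}
For a module $E$, let $E_{>\kappa}$ be its part of degree greater than $\kappa$. We define
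\[
\Phi^j(E)=\prod_nH^j\big(X;\Delta_n(E/E_{>\kappa})\big)\Big/\bigoplus_nH^j\big(X;\Delta_n(E/E_{>\kappa})\big).
\]
A short exact sequence of modules gives a long exact sequence of the groups $\Phi^j$.

\begin{lem}\label{functor}
\begin{enumerate}
\item $\Phi^j=0$ unless $0\le j\le\dim X$, and $\Phi^*(\C)\neq0$.
\item If $\lambda(\nu)<0$ for every weight $\nu$ of $E$ with $|\deg\nu|\le\kappa$, then $\Phi^*(E)=0$.
\item If all weights of $\tau$ have degree less than $-\kappa$, then $\Phi^*(\Sym(\bV_i)\otimes\tau)=0$ for every $i\in I$. Here the other $\bV_{i'}$ act by zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $\mu_n\in\mathcal S$. (2) follows from~\eqref{window} and Lemma~\ref{extremal} (1). For (3), we may assume that $\tau$ is irreducible. For large $n$, the representation $\Delta_n(\tau)$ is a sum of representations $\sigma_\mu$ with
\[
\|A(\mu)-kw_l(\rho)\|>(\kappa+k)\|w_l(\rho)\|-C_0>C_0\qquad(k\ge1).
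\]
By Lemma~\ref{support} (2), the representation $\Delta_n(S_q(\bV_i)\otimes\tau)=S_q(\bV_i)\otimes\Delta_n(\tau)$ is acyclic for all large $q$. By~\eqref{window}, it remains acyclic when it is truncated at degree $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Let $y_1<\dots<y_s$ be the values of $\lambda$ on the weights of $\bV$. The sum $\bV_{>y}$ of the weight spaces with $\lambda>y$ is invariant under $\bP_I$. We put $R_0=\C$ and $R_e=\Sym(\bV/\bV_{>y_e})$. The weight spaces with $\lambda=y_e$ form a $\bP_I$-invariant subspace $x_e$ of $\bV/\bV_{>y_e}$, and $R_e/x_eR_e=R_{e-1}$. We define
\[
j_e=\inf\{j\mid\Phi^j(R_e\otimes\tau)\neq0\text{ for some }\tau\}\in[0,\infty].
\]
The Koszul resolution of $\C$ over $R_s=\Sym(\bV)$ and Lemma~\ref{functor} (1) show that $j_s\le\dim X$. The filtration of $R_e\otimes\tau$ by the powers of $x_e$ has quotients of the form $R_{e-1}\otimes\tau'$, and its terms eventually lie in degrees greater than $\kappa$. Hence $j_e\ge j_{e-1}$. We will show that
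\begin{equation}\label{jump}
j_e\ge j_{e-1}+1\quad\text{if the value $y_e$ occurs in only one $\bV_i$.}
\end{equation}
By Lemma~\ref{extremal} (3), this gives $j_s>\dim X$, which is a contradiction.

Suppose that $y=y_e$ occurs only in $\bV_i$. Put $x=x_e$, $c=\dim x$ and $S=\Sym(x)$. For $k\ge1$, the minimal free resolution of $S/x^kS$ is $\GL(x)$-equivariant and has length $c$, and its $p$-th term is generated in degree $k+p-1$ for $p\ge1$ (see~\cite[Appendix~A2.6]{Eis}). Its dual is an exact sequence
\[
0\longrightarrow S\longrightarrow S\otimes\theta_1\longrightarrow\cdots\longrightarrow S\otimes\theta_c\longrightarrow\omega\longrightarrow0,
\]
where $\omega$ is finite dimensional and $\theta_p$ is a representation of $\GL(x)$ of degree $-(k+p-1)$. In particular, $\lambda=y\deg$ on the weights of $\theta_p$. We tensor this sequence over $S$ with the free $S$-module $R_e\otimes\tau$. The last term then has a finite filtration with quotients $R_{e-1}\otimes\tau'$. So~\eqref{jump} follows by shifting degrees, once we know that
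\begin{equation}\label{middle}
\Phi^*(R_e\otimes\tau\otimes\theta_p)=0\quad\text{for $1\le p\le c$, if $k$ is large in terms of $\tau$.}
\end{equation}

Write $R_e=R'\otimes R''$, where $R'$ is generated by the image of $\bV_i$ and $R''$ by the images of the other $\bV_{i'}$. The function $\lambda-y\deg$ is at most $0$ on the weights of $R'$. For some $\varepsilon>0$, it is at most $-\varepsilon g$ on the weights of the part $R''_g$ of degree $g$. By Lemma~\ref{functor} (2), there is therefore $g_0$, independent of $k$, such that $\Phi^*$ vanishes on the submodule $R'\otimes R''_{\ge g_0}\otimes\tau\otimes\theta_p$. The quotient is filtered by the modules $R'\otimes R''_g\otimes\tau\otimes\theta_p$ with $g<g_0$, on which only $\bV_i$ acts. By the Koszul resolution of $R'$ over $\Sym(\bV_i)$ and Lemma~\ref{functor} (3), $\Phi^*$ vanishes on these modules for large $k$. This proves~\eqref{middle}.
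\end{proof}

\section{Computation of \'{A}lvarez classes in terms of affine representations}

We recall the facts which we need from Molino theory~\cite{Mol}. The lift of a Riemannian foliation to a component of its transverse orthonormal frame bundle is transversely parallelizable. Pullback to this bundle is injective on $H^1$ and preserves the \'{A}lvarez class~\cite[Lemma~7]{Noz2}. Locally in the parameter, a smooth family lifts to a smooth family of transversely parallelizable foliations on a fixed manifold~\cite[Section~4]{Noz3}. So it suffices to prove Theorems~\ref{main} and~\ref{period} in the transversely parallelizable case.

In this case, the leaf closures are the fibers of the basic fibration. Its fiber $(N,\mathcal G)$ is a $G$-Lie foliation with dense leaves, where $G$ is simply connected, and its structure group is $\Diff(N,\mathcal G)$. Let $h\colon\pi_1(N)\to G$ be the holonomy. The monodromy gives a homomorphism $c\colon\pi_1(M)\to\Aut(G)$ such that $c(\gamma)(h(n))=h(\gamma\cdot n)$, where $\gamma\cdot n$ is the action of $\pi_1(M)$ on $\pi_1(N)$. The induced action on $\g$ is the holonomy of Molino's commuting sheaf~\cite[Proposition~6]{Noz2}. By a theorem of \'{A}lvarez L\'{o}pez (\cite{Alv2}, see also~\cite[Theorem~9]{Noz2}), we have
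\begin{equation}\label{alvarez}
\int_\gamma\xi(\F)=\log|{\det}_{\g}\,c(\gamma)|,
\end{equation}
up to a convention of sign which plays no role.

In this section, $X\to W$ is a bundle with such a fiber $(N,\mathcal G)$ and structure group $\Diff(N,\mathcal G)$. We assume that $W$ is closed and aspherical, and that $\Pi=\pi_1(W)$ is virtually solvable. We define $\xi\in H^1(X;\R)$ by the right hand side of~\eqref{alvarez}. A connected finite covering of $X$ is again a bundle of this kind. By a \emph{base slope} we mean the slope of an irreducible real representation $E$ of $\Pi$ with $H^*(\Pi;E)\neq0$.

We call an irreducible representation of $\pi=\pi_1(X)$ \emph{pure} if, on every subgroup of finite index, all its irreducible summands have the same slope.

\begin{lem}\label{slopes}
\begin{enumerate}
\item If $E$ and $E'$ are irreducible real representations, then every composition factor of $E\otimes E'$ has slope $w(E)+w(E')$.
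\item Let $\pi'$ be the intersection of the subgroups of $\pi$ of index at most $d$. If a representation of $\pi$ has dimension at most $d$, then its composition factors over $\pi'$ are pure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Twisting by positive characters, we may assume that both slopes vanish. The Zariski closure of $\pi$ in $\GL(E)\times\GL(E')$ is reductive. By Schur's lemma, its center acts with eigenvalues of modulus $1$. So the modulus of the determinant of any composition factor is trivial on the center, and hence on the whole group.

(2) We may assume that the representation is semisimple. Let $\pi^0$ be the preimage of the identity component of the Zariski closure. The irreducible summands over $\pi^0$ remain irreducible over its subgroups of finite index. They have at most $d$ slopes, which are permuted by $\pi$ and hence fixed by $\pi'$. The summands over $\pi^0\cap\pi'$ of an irreducible representation of $\pi'$ are conjugate under $\pi'$, so they have the same slope.
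\end{proof}

\begin{prop}\label{decomposition}
Assume that the composition factors of the representation $\g$ of $\pi$ are pure. Then there is a tuple $\rho=(\rho_1,\dots,\rho_r)$ of affine representations of $\pi$ with the following properties:
\begin{enumerate}
\item We have $\xi=\sum_lm_lw_l(\rho)+\xi'$, where the $m_l$ are nonnegative integers and $\xi'$ is a sum of base slopes. The numbers $r$, $d_l$ and $m_l$, and the number of terms of $\xi'$, are bounded in terms of $\dim G$.
\item If $\xi\ne0$, then $\xi\notin T(Y)$ for every irreducible $Y\subset\mathcal R$ which contains $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $W$ is aspherical, $\pi_1(N)$ is the kernel of $\pi\to\Pi$. We put
\[
\overline G=(G\rtimes_c\pi)\big/\{(h(n)^{-1},n)\mid n\in\pi_1(N)\}.
\]
This is a Lie group with identity component $G$ and group of components $\Pi$, in which $\pi$ has dense image. Take a composition series of the $\overline G$-module $\g$ which passes through the radical. Then $\xi=\sum_V(\dim V)w(V)$, where $V$ runs over the factors. The semisimple factors have slope zero, because their Killing forms are invariant.

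Every other factor $V=\mathfrak i'/\mathfrak i$ is abelian. The corresponding connected normal subgroups $I\subset I'$ of $G$ are closed, and they give an extension
\[
1\longrightarrow V\longrightarrow\overline G/I\longrightarrow\overline G/I'\longrightarrow1.
\]
If it splits, then $\overline G$ acts affinely on $V$, and the image of $G$ contains all translations. Let $\alpha_l\colon\overline G\to\Aff(V_l)$ be the actions obtained in this way from the factors of nonzero slope, and let $\rho_l$ be their restrictions to $\pi$.

If the extension does not split, then the smooth cohomology $H^2(\overline G/I';V)$ is nonzero. We use the Hochschild--Serre spectral sequence and van Est's theorem~\cite[Chapter~IX]{BoWa}. Since $G/I'$ is $2$-connected, they give $H^{2-p}(\Pi;H^p(\g/\mathfrak i';V))\neq0$ for some $p\le2$. Hence some composition factor of $\wedge^p(\g/\mathfrak i')^*\otimes V$ is a representation of $\Pi$ with nonzero cohomology. By Lemma~\ref{slopes} (1), $w(V)$ is the sum of a base slope and the slopes of $p$ composition factors of $\g/\mathfrak i'$. Induction along the series proves (1).

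We turn to (2), which is trivial if $r=0$. The Zariski closure of $\pi$ in $\prod_l\GL(V_l)$ is reductive and contains the image of $\overline G$. Write its Lie algebra as $\mathfrak s\oplus\mathfrak z_0$, where $\mathfrak s$ is semisimple and $\mathfrak z_0$ is the center. By Schur's lemma, an element of $\mathfrak z_0$ acts as a real scalar plus a skew map on each summand of $V_l$ which is irreducible under the identity component. By purity, the scalar is the same on all summands of $V_l$.

The image of $\g$ is an ideal of $\mathfrak s\oplus\mathfrak z_0$, and it contains $\mathfrak s$. Indeed, $\pi$ acts through $\Pi$ on the sum of the simple ideals which are not contained in this image. The Zariski closure of this action contains the inner automorphisms. Since $\Pi$ is virtually solvable, the sum is zero.

Choose $\delta$ in $\pi$ on which $\xi$ and all the $w(V_l)$ are nonzero. Consider the element $(c(\delta),\alpha_1(\delta),\dots,\alpha_r(\delta))$ of the real algebraic group $\Aut(\g)\times\prod_l\Aff(V_l)$. After replacing $\delta$ by a power, we can write it as the value at $s=1$ of a one-parameter group $(c_s,A_{1,s},\dots,A_{r,s})$ in the Zariski closure of the cyclic group which it generates. The relation $d\alpha_l\circ c_s=\operatorname{Ad}(A_{l,s})\circ d\alpha_l$ is algebraic, so it holds for all $s$. Thus $\alpha_l|_G$ extends to $G'=G\rtimes_{c_s}\R$ by $(g,s)\mapsto\alpha_l(g)A_{l,s}$.

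Let $X_\delta$ be the pullback of $X\to W$ along the projection of $\delta$. It is a mapping torus with fundamental group $\pi_1(N)\rtimes\langle\delta\rangle$. The map $\dev\times\mathrm{id}\colon\tilde N\times\R\to G'$ is an equivariant submersion, where $\delta$ has holonomy $(e,1)$. So $X_\delta$ has a $G'$-Lie foliation. The linear image of the Lie algebra of $G'$ lies between $\mathfrak s$ and $\mathfrak s\oplus\mathfrak z_0$. Hence the pullback of $\rho$ to $X_\delta$ is admissible.

The pullback of $\xi$ to $X_\delta$ comes from the nontrivial homomorphism $\log|\det_\g|\colon G'\to\R$. So it is represented by a closed form without zeros. Let $Y'$ be the Zariski closure of the set of pullbacks to $X_\delta$ of the points of $Y$. Pullback maps $T(Y)$ into $T(Y')$, and Proposition~\ref{rigid} gives $\xi\notin T(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{period}]
Take a loop on which $\xi(\F)$ is nonzero, and pull back the basic fibration along its projection. By Lemma~\ref{slopes} (2), a finite covering $X$ of the resulting bundle over $S^1$ satisfies the assumption of Proposition~\ref{decomposition}. We have $\xi\neq0$ on $X$, and the base slopes vanish because $\Pi=\Z$.

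Let $Y$ be an irreducible component of $\mathcal R$ which contains $\rho$. For $\gamma$ in $H_1(X;\Z)$, the determinant of the $l$-th linear part is an invertible regular function $\det_l(\gamma)$ on $Y$. Let $\Lambda$ be the group of those $\gamma$ for which all the $\det_l(\gamma)$ are constant. This is the kernel of the homomorphism which sends $\gamma$ to the divisors of these functions on a smooth projective model of $Y$.

Suppose that $\eta=\sum\eta_k\gamma_k\in H_1(X;\R)$ annihilates $T(Y)$. Then $\sum_k\eta_k\log|\det_l(\gamma_k)|$ is constant on $Y$ for each $l$. So the corresponding real combination of divisors vanishes, and $\eta\in\Lambda\otimes\R$. Since $\xi\notin T(Y)$, it follows that $\xi(\gamma)\ne0$ for some $\gamma\in\Lambda$. The variety $Y$ has points over $\overline{\mathbb Q}$, so the constants $\det_l(\gamma)$ are algebraic. Hence $e^{\xi(\gamma)}=\prod_l|\det_l(\gamma)|^{m_l/d_l}$ is algebraic.
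\end{proof}

\section{Application of the theory of almost flat manifolds}

In a family, the leaf closures may have infinitely many topological types near a given parameter. The next lemma allows us to work on one manifold $X$, and hence with finitely many varieties $Y$.

Let $\F_k$ be transversely parallelizable foliations on $M$ which converge, with their parallelisms, to $\F_0$ in the $C^\infty$ topology. We choose convergent bundle-like metrics for which the parallelisms are orthonormal. The basic fibrations $\varpi_k\colon M\to W_k$ are then Riemannian submersions.

\begin{lem}\label{collapse}
After passing to a subsequence, there are a fibration $p\colon M\to B$ with connected fibers and fibrations $p_k\colon W_k\to B$ with the following properties:
\begin{enumerate}
\item $p_k\circ\varpi_k$ converges to $p$ in the $C^\infty$ topology.
\item The fiber $Z_k$ of $p_k$ is finitely covered by a nilmanifold.
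\item The monodromy of $p_k$ along a fixed loop in $B$ is represented by a diffeomorphism of $Z_k$ whose Lipschitz constant is bounded independently of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose finitely many vector fields which preserve $\F_k$ and converge in $C^\infty$ to fields which span $TM$. For example, take lifts of the parallelism together with the projections to $T\F_k$ of a fixed spanning family. Let $\phi^k_u$ be the composition of their flows for the times $u=(u_1,u_2,\dots)$. These maps permute the fibers of $\varpi_k$. So the tangent bundles of the fibers are uniformly bounded in $C^1$. By O'Neill's formula, the sectional curvatures of the $W_k$ are uniformly bounded.

Let $d_k(x,y)$ be the distance between $\varpi_k(x)$ and $\varpi_k(y)$. We pass to a subsequence along which $d_k$ converges uniformly to a pseudometric $d$. The classes of the relation $d(x,y)=0$ are connected. Indeed, two related points lie in connected compact sets whose $d_k$-diameters tend to $0$, and we can take a Hausdorff limit of these sets.

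Let $\mathcal A$ be the algebra of $C^\infty$ limits of sequences $\psi_k$, where $\psi_k$ is a basic function of $\F_k$. Its elements are Lipschitz for $d$. For a bump function $\chi$ of integral $1$ and small support, the functions
\[
\psi_k(x)=\int\chi(u)\,d_k(x_0,\phi^k_u(x))\,du
\]
are basic. They converge in $C^\infty$, because $u\mapsto\phi^k_u(x)$ is a submersion, so that they are obtained from $d_k(x_0,\cdot)$ by smooth kernels which converge in $C^\infty$. Their limit approximates $d(x_0,\cdot)$. Hence the common level sets of $\mathcal A$ are exactly the classes of $d$.

The algebra $\mathcal A$ is invariant under the limit flows, which generate a transitive group. So its differentials span a subbundle of $T^*M$. Choose a finite tuple $\psi$ in $\mathcal A$ whose differentials span this subbundle. Then $\psi$ has constant rank, and the components of its level sets are the classes of $d$. As $M$ is compact, they are the fibers of a fibration $p\colon M\to B$, and $\psi$ induces an immersion of $B$. After enlarging the tuple, we may assume that it is an embedding. We compose basic approximations of $\psi$ with a tubular retraction onto $B$. For large $k$, this gives fibrations $p_k\circ\varpi_k$ which satisfy (1) and have connected fibers.

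By (1), the first two covariant derivatives of $p_k$ are uniformly bounded, and $dp_k$ is uniformly surjective. This proves (3) and bounds the second fundamental forms of the $Z_k$. So their sectional curvatures are uniformly bounded. The diameter of $Z_k$ measured in $W_k$ tends to $0$, by (1) and the convergence of $d_k$. Horizontal transport pushes a short path with ends in $Z_k$ into $Z_k$, and multiplies its length by a bounded factor. Hence the intrinsic diameter also tends to $0$. By Gromov's theorem~\cite{Gro}, a closed manifold for which $|\mathrm{sec}|\cdot\mathrm{diam}^2$ is small enough in terms of the dimension is finitely covered by a nilmanifold. This proves (2).
\end{proof}

\begin{lem}\label{finite}
Let $Z$ be a closed connected manifold of dimension at most $d$ which is finitely covered by a nilmanifold. Let $W$ be the mapping torus of a diffeomorphism of $Z$ with Lipschitz constant at most $K$, and let $\zeta\in H^1(W;\R)$ be the class of the projection to $S^1$. Then every base slope is $s\zeta$, where $s$ lies in a finite set which depends only on $d$ and $K$.
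\end{lem}

\begin{proof}
Write $\Pi=\pi_1(Z)\rtimes\langle\gamma\rangle$. The maximal nilpotent normal subgroup $\Gamma$ of $\pi_1(Z)$ is characteristic, torsion free and of finite index. Let $E$ be irreducible with $H^*(\Pi;E)\ne0$. Then $H^*(\Gamma;E)\neq0$. Since $\Gamma$ is nilpotent, this implies $E^\Gamma\neq0$, and so $\Gamma$ acts trivially on $E$. Therefore $w(E)=s\zeta$ for some $s$. A power of $\gamma$ is central in $\Pi/\Gamma$, so all eigenvalues of $\gamma$ on $E$ have modulus $e^s$.

By transfer, $H^*(\Gamma\rtimes\langle\gamma\rangle;E)\neq0$. By the Wang sequence, $e^{s}$ or $e^{-s}$ is the modulus of an eigenvalue of the lifted diffeomorphism on $H^*(\Gamma;\R)$. This space has dimension at most $2^d$ by Nomizu's theorem~\cite{Nom}. The action preserves the integral lattice, and its spectral radius is at most $\max(1,K)^d$. So there are only finitely many possible characteristic polynomials.
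\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The class $\xi(\F^t)$ is continuous in $t$ by~\cite[Theorem~1]{Noz3}. So the set of taut members is closed. Suppose that it is not open. Then we obtain a sequence $\F_k\to\F_0$ as above, whose \'{A}lvarez classes $\xi_k$ are nonzero and tend to $0$. We apply Lemma~\ref{collapse}.

The group $H_1(M;\R)$ is spanned by the homology of the pullbacks of $p$ along finitely many loops in $B$. After passing to a subsequence, there is thus a loop $\gamma$ such that every $\xi_k$ is nonzero on $\gamma^*M$. Let $X$ be the finite covering of $\gamma^*M$ defined by the intersection of all subgroups of index at most $\dim M$. We denote the pullback of $\xi_k$ to $X$ by $\xi_k$ again. These classes are nonzero and tend to $0$.

For large $k$, the fibration $p_k\circ\varpi_k$ is isotopic to $p$. So $\gamma^*M$ is identified with the pullback of $p_k\circ\varpi_k$ along $\gamma$, compatibly with the maps to $M$ up to homotopy. Under this identification, $X$ is a bundle as in Section~4 over a covering of $\gamma^*W_k$ of bounded degree, and its class $\xi$ is $\xi_k$. By Lemma~\ref{slopes} (2), Proposition~\ref{decomposition} applies. We obtain tuples $\rho^k$ of affine representations of the fixed group $\pi_1(X)$ such that
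\[
\xi_k=\sum_lm_l^k\,w_l(\rho^k)+\xi_k'.
\]
The bases of these bundles are mapping tori to which Lemma~\ref{finite} applies with constants independent of $k$, and they all give the same class $\zeta$ on $X$. So the $\xi'_k$ lie in a finite set.

We pass to a subsequence along which $r$, the dimensions $d_l$, the integers $m_l^k$ and the class $\xi_k'$ are constant, and all the $\rho^k$ lie in one irreducible component $Y$ of $\mathcal R$. Then $\xi_k-\xi_{k'}\in T(Y)$ for all $k$ and $k'$. Letting $k'\to\infty$, we get $\xi_k\in T(Y)$. This contradicts Proposition~\ref{decomposition} (2).
\end{proof}

\section{Examples}

\subsection{Solvable Lie foliations}

As observed in~\cite{Noz3}, the constructions of Meigniez~\cite{Mei} give smooth families of solvable Lie foliations whose \'{A}lvarez classes are not constant. So Theorem~\ref{main} cannot be improved to the invariance of the class. By continuity, some members of such a family have a period whose exponential is transcendental. So the conclusion of Theorem~\ref{period} cannot be extended to all nonzero periods.

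\subsection{A structure Lie algebra with a noncompact Levi factor}

Let $\mathfrak O$ be a maximal order in a quaternion division algebra over $\mathbb Q(\sqrt2)$ which splits at both real places. Let $\Gamma$ be the group of its units of reduced norm $1$, and put $\varepsilon=3+2\sqrt2$. We let $\SL(2;\R)^2\times\R$ act on $M_2(\R)^2$ by
\[
(g,g',s)(u,u')=(e^sgu,\;e^{-s}g'u').
\]
Then $\mathfrak O\rtimes(\Gamma\times\Z\log\varepsilon)$ is a uniform lattice in the semidirect product. Let $M$ be the quotient. Keeping only $g$, $s$ and the first column of $u$, we obtain a homomorphism onto $\R^2\rtimes(\SL(2;\R)\times\R)$, and hence a Lie foliation $\F$ of codimension $6$ on $M$.

The projections of $\mathfrak O$ to $\R^2$ and of $\Gamma$ to $\SL(2;\R)$ are dense. So the leaf closures are the fibers of $M\to\R/\Z\log\varepsilon$, and the structure Lie algebra is $\R^2\rtimes\mathfrak{sl}(2;\R)$. By~\eqref{alvarez}, we have
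\[
\int_{S^1}\xi(\F)=2\log\varepsilon.
\]
The flag manifold of Section~2 is here the Riemann sphere. By Theorem~\ref{main}, no Riemannian deformation of $\F$ is taut.

\begin{thebibliography}{99}

\bibitem{Alv} J.~A. \'{A}lvarez L\'{o}pez, \emph{The basic component of the mean curvature of Riemannian foliations}, Ann. Global Anal. Geom. \textbf{10} (1992), 179--194.

\bibitem{Alv2} J.~A. \'{A}lvarez L\'{o}pez, \emph{On the first secondary invariant of Molino's central sheaf}, Ann. Polon. Math. \textbf{64} (1996), 253--265.

\bibitem{BoWa} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{Bot} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem{BuOl} U.~Bunke and M.~Olbrich, \emph{Cohomological properties of the canonical globalizations of Harish-Chandra modules}, Ann. Global Anal. Geom. \textbf{15} (1997), 401--418.

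\bibitem{CaTo} F.~C. Caramello Jr. and D.~T\"{o}ben, \emph{Equivariant basic cohomology under deformations}, arXiv:1908.05266.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{Fuk} K.~Fukaya, \emph{Collapsing Riemannian manifolds to ones of lower dimensions}, J. Differential Geom. \textbf{25} (1987), 139--156.

\bibitem{Gro} M.~Gromov, \emph{Almost flat manifolds}, J. Differential Geom. \textbf{13} (1978), 231--241.

\bibitem{Mas} X.~Masa, \emph{Duality and minimality in Riemannian foliations}, Comment. Math. Helv. \textbf{67} (1992), 17--27.

\bibitem{Mei} G.~Meigniez, \emph{Feuilletages de Lie r\'{e}solubles}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{4} (1995), 801--817.

\bibitem{Mol} P.~Molino, \emph{Riemannian foliations}, Birkh\"{a}user, 1988.

\bibitem{Nom} K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954), 531--538.

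\bibitem{Noz1} H.~Nozawa, \emph{Rigidity of the \'{A}lvarez class of Riemannian foliations with nilpotent structure Lie algebras}, arXiv:0809.4705.

\bibitem{Noz2} H.~Nozawa, \emph{Rigidity of the \'{A}lvarez class}, arXiv:0909.1125.

\bibitem{Noz3} H.~Nozawa, \emph{Continuity of the \'{A}lvarez class under deformations}, arXiv:1009.1098.

\bibitem{SpVdB} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem{Wit} E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
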